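\documentclass[11pt,a4paper]{amsart}
\usepackage[all]{xy}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\confer}{{\em cf.}\ }
\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\add}{\opname{add}}
\newcommand{\ind}{\opname{ind}}
\newcommand{\coind}{\opname{coind}}
\newcommand{\im}{\opname{im}}
\renewcommand{\ker}{\opname{ker}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\End}{\opname{End}}
\newcommand{\Gr}{\opname{Gr}}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\cp}{{\mathcal P}}
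\newcommand{\cu}{{\mathcal U}}

\begin{document}

\title[On the Fu-Keller cluster character]{On the Fu-Keller cluster character:\\ a short proof of the multiplication formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Keller attach a cluster character to each cluster-tilting
object of a Hom-finite 2-Calabi-Yau Frobenius category. We give a
short, self-contained proof of their theorem over any algebraically
closed field. Its central step, Palu's dichotomy for pairs of
submodules, is obtained by transposing one identity between subspaces
of an extension group. We then recover their categorification
theorems, for Frobenius and for triangulated realizations, together
with the corresponding cases of Fomin-Zelevinsky's Conjectures~7.2,
7.10 and~7.12.
\end{abstract}

\maketitle

\section{Introduction}

Cluster characters, which originate in the work of Caldero-Chapoton
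\cite{CC}, Caldero-Keller \cite{CK}, Geiss-Leclerc-Schr\"oer
\cite{GLS} and Palu \cite{Palu}, turn objects of $2$-Calabi-Yau
categories into elements of cluster algebras. In order to reach the
cluster algebras with coefficients of \cite{FZ}, Fu and Keller
\cite{FK} consider a Frobenius category $\ce$ with a cluster-tilting
object $T$ and assign to each object $M$ a Laurent polynomial $X'_M$,
a generating function for the submodules of $\Ext^1(T,M)$. Their main
theorem (Theorem~3.3 of \cite{FK}, Theorem~\ref{thm:main} below) says
that $X'$ is a cluster character which lifts Palu's. In particular,
\[
X'_LX'_M=X'_E+X'_{E'}
\]
if $\Ext^1(L,M)$ is one-dimensional and $E$, $E'$ are the middle
terms of the two non split extensions. This article gives a simpler
proof of that theorem, under the same hypotheses.

The difficulty lies in the following {\em dichotomy}: each pair of
submodules $U\subset\Ext^1(T,L)$, $V\subset\Ext^1(T,M)$ comes from a
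submodule of exactly one of $\Ext^1(T,E)$ and $\Ext^1(T,E')$. Fu and
Keller take the resulting identity of Euler characteristics from
\cite{Palu}. There, in section~4, the submodules are lifted to the
stable category using the equivalence between a quotient of this
category and a module category \cite{KR}. The problem is then
translated into a system of conditions on morphisms involving two
different ideals, to which duality is applied. The theorem has been
generalized in \cite{Palu2} \cite{Plamondon} \cite{KPQ} \cite{WWZ}
and, very recently, \cite{DXZ}. As far as we know, all these
treatments either quote or adapt Palu's argument at this point.

We do not lift the submodules but annihilate them. Generators of $U$
define an extension $a:L\to L_U$ of a power of $T$ by $L$, and
generators of $V$ define $b:M\to M_V$. We show that the extensions of
$M$ by $L$ along which $(U,V)$ lifts form the subspace
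\[
b^*\,(a_*)^{-1}(G)=(a_*)^{-1}\,b^*(G),
\]
where $G\subset\Ext^1(M_V,L_U)$ consists of the extensions which
remain exact under $\Hom(T,?)$ (Proposition~\ref{prop:lift}).
Transposition exchanges images and preimages, so it carries the left
hand side for $(L,M)$ to the right hand side for $(M,L)$. This is the
dichotomy. The argument uses one pushout and one diagram chase. The
proof of the theorem as a whole needs neither the equivalence of
\cite{KR}, nor derived categories, nor the fact that Palu's map is a
cluster character.

Let us say which ideas are borrowed. That the dichotomy expresses an
orthogonality for the Calabi-Yau pairing is known from \cite{GLS}
\cite{Palu} \cite{Palu2}; our contribution is the above description
and the proof it yields. Lemma~\ref{lem:affine} goes back to
\cite{CC}, Proposition~\ref{prop:res} follows an argument of
\cite{KR}, Lemma~\ref{lem:exact} is a form of the duality in
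section~3.2 of \cite{Palu}, and the comparison of exponents condenses
Lemma~3.4 of \cite{FK}. All of these are proved here.

The proof of the main theorem ends with section~\ref{s:char}. In
sections~\ref{s:index} and~\ref{s:real}, we deduce the
categorification results, Theorems~5.4, 5.5 and~6.3 of \cite{FK},
treating Frobenius and triangulated realizations together
(Theorem~\ref{thm:real}). This part follows the strategy of \cite{FK}
and \cite{DK}. We do not revisit the remaining results of \cite{FK},
such as those on $F$-polynomials and denominators. For proofs of
conjectures of \cite{FZ} which do not assume a realization, \confer
\cite{DWZ}.

\section{Recollections}

\subsection{$2$-Calabi-Yau categories} \label{ss:setup}
Let $k$ be an algebraically closed field and $D=\Hom_k(?,k)$. Let
$\ce$ be a $\Hom$-finite $k$-linear category with split idempotents
of one of the following types:
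\begin{itemize}
\item[(F)] a Frobenius category whose stable category $\cc$ is $2$-Calabi-Yau;
\item[(T)] a $2$-Calabi-Yau triangulated category.
\end{itemize}
The main theorem concerns type (F); type (T) is included for the
applications. In type (T), a {\em conflation} $L\to E\to M$ consists
of the first two morphisms of a triangle, and its {\em class} in
$\Ext^1(M,L)$ is the third. The Calabi-Yau property gives perfect
pairings
\[
\Ext^1(X,Y)\times\Ext^1(Y,X)\to k
\]
for which the pullback $f^*$ and the pushout $f_*$ along a morphism
$f$ are transposes of each other.

Fix a basic {\em cluster-tilting object}
$T=T_1\oplus\cdots\oplus T_n$. Thus $\Ext^1(T,X)$ vanishes iff
$X\in\add T$. Put $C=\End_\ce(T)$ and
\[
F=\Hom_\ce(T,?),\qquad H=\Ext^1(T,?),\qquad H^2=\Ext^2(T,?).
\]
Modules are finite-dimensional right modules, and $S_i$ is the top of
the projective $C$-module $FT_i$. A conflation
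$L\xrightarrow{i}E\xrightarrow{p}M$ of class $\eps$ yields an exact
sequence
\begin{equation}\label{eq:les}
FL\to FE\to FM\to HL\xrightarrow{Hi}HE\xrightarrow{Hp}HM\to H^2L\to\cdots,
\end{equation}
whose first map is injective in type (F). The map $FM\to HL$ sends
$t$ to $t^*\eps$. We write $\im\eps$ for its image, so that
\[
\im\eps=\ker Hi \quad\mbox{and}\quad \im(f_*\eps)=(Hf)(\im\eps).
\]
The class $\eps$ is {\em $F$-exact} if $\im\eps=0$. These classes
form a subspace $\Ext^1_F(M,L)$.

\subsection{Presentations} \label{ss:pres}
Each object $M$ has a {\em presentation}, that is, a conflation
\[
T^1_M\to T^0_M\xrightarrow{t}M \quad\mbox{with } T^0_M,\ T^1_M\in\add T.
\]
Indeed, take for $t$ a right $\add T$-approximation; in type (F), add
a deflation from a projective to make it a deflation. Then
(\ref{eq:les}) gives $HT^1_M=0$. Dually, there is a conflation
$M\to T^0\to T^1$ with $T^0,T^1\in\add T$. In every presentation, $t$
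is a right approximation, so each presentation is the sum of the
minimal one and a trivial one. Hence the {\em index}
\[
\ind M=[T^0_M]-[T^1_M]\in K_0(\add T)=\Z^n
\]
is well defined. For $g\in\Z^n$, we write $x^g=\prod_i x_i^{g_i}$.

\subsection{Grassmannians of submodules}
For a module $N$, let $\Gr_e(N)$ be the projective variety of its
submodules of dimension vector $e$ and $\Gr(N)$ the disjoint union of
the $\Gr_e(N)$. Let $\chi$ be the Euler characteristic with compact
support ($l$-adic for general $k$). We only use that it is additive
and that $\chi(Y\times\mathbb{A}^m)=\chi(Y)$.

\begin{lemma}[\confer \cite{CC}] \label{lem:affine}
Let $A\xrightarrow{i}N\xrightarrow{p}A'$ be an exact sequence of
$C$-modules. The image $Z$ of the map
\[
\pi:\Gr(N)\to\Gr(A)\times\Gr(A'),\qquad W\mapsto(i^{-1}W,\,pW)
\]
is constructible, and $\chi(\pi^{-1}Y)=\chi(Z\cap Y)$ for each
$Y=\Gr_d(A)\times\Gr_e(A')$.
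\end{lemma}

\begin{proof}
After replacing $A$ with $\im i$ and $A'$ with $\im p$, we can write
$N=A\oplus A'$ as a vector space, with $c\in C$ acting by
$(a,v)c=(ac+\delta_c(v),vc)$. The subspaces $W$ with $W\cap A=U$ and
$pW=V$ are the preimages of the graphs of the linear maps
$\varphi:V\to A/U$. If $U$ and $V$ are submodules, then $W$ is one iff
\[
\varphi(vc)-\varphi(v)c=\delta_c(v) \mbox{ in } A/U
\quad\mbox{for all } v\in V,\ c\in C.
\]
So $\pi^{-1}Y$ is defined, in a vector bundle over $Y$, by an
inhomogeneous linear system with regular coefficients. Cut $Y$ into
finitely many locally closed pieces $Y'$ on which the bundles $V$ and
$A/U$ are trivial and each minor of the augmented matrix vanishes
everywhere or nowhere. By Cramer's rule, $\pi^{-1}Y'$ is empty or
isomorphic over $Y'$ to some $Y'\times\mathbb{A}^m$.
\end{proof}

\section{The cluster character of a Frobenius category} \label{s:char}

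\subsection{The exponents and the theorem}
Let $\ce$ be of type (F), with $T_i$ projective exactly for $i>r$.
Let $\ul{C}=\End_\cc(T)$. The $\ul{C}$-modules are the $C$-modules
whose composition factors are among $S_1,\ldots,S_r$; they include
the modules $HM$. As in \cite{FK}, we put
\begin{align*}
\langle N,N'\rangle_\tau&=\dim\Hom_C(N,N')-\dim\Ext^1_C(N,N'),\\
\langle N,N'\rangle_3&=\textstyle\sum_{j=0}^3(-1)^j\dim\Ext^j_C(N,N'),\\
\langle N,N'\rangle_a&=\langle N,N'\rangle_\tau-\langle N',N\rangle_\tau.
\end{align*}
Since $\ul{C}$-modules are closed under extensions, their $\Hom$ and
$\Ext^1$ groups are the same over $C$ and over $\ul{C}$.

\begin{proposition}[\confer \cite{KR}] \label{prop:res}
Each $\ul{C}$-module $N$ has projective dimension at most $3$ over
$C$, and $\langle N,S_i\rangle_3=-\langle S_i,N\rangle_a$ for
$i\leq r$.
\end{proposition}

\begin{proof}
Write $N$ as the cokernel of $Ff$ for some $f:T^1\to T^0$ in
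$\add T$. Adding to $f$ a deflation $P\to T^0$ with $P$ projective
does not change the cokernel, as $\Hom_C(FP,N)=0$. So we may assume
that there is a conflation $Y\to T^1\to T^0$, and then $N=HY$. With a
presentation $T^3\to T^2\to Y$, the sequences (\ref{eq:les}) of these
two conflations splice into exact sequences
\begin{gather*}
0\to FT^3\to FT^2\to FT^1\to FT^0\to N\to 0,\\
0\to N\to H^2T^3\to H^2T^2\to H^2T^1.
\end{gather*}
The first is a projective resolution. For $T'\in\add T$, the
$\ul{C}$-module $H^2T'=D\cc(T',T)$ is injective, and
$\Hom(S_i,H^2T')=D\Hom(FT',S_i)$ naturally in $T'$. Comparing the two
sequences, we get $\Ext^j_{\ul{C}}(S_i,N)=D\Ext^{3-j}_C(N,S_i)$ for
$j=0,1$, whence the formula.
\end{proof}

For a $C$-module $N$ of finite projective dimension, let
$\theta(N)\in\Z^n$ have the coordinates
$\sum_j(-1)^j\dim\Ext^j_C(N,S_i)$. The alternating sum of $\theta$
vanishes on each bounded exact sequence of such modules. For a
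$\ul{C}$-module $N$, the vector
$\theta(N)=(\langle N,S_i\rangle_3)_i$ is therefore a linear function
of $e=\dimv N$, which we write
$\theta(e)=(\langle e,S_i\rangle_3)_i$. By the proposition,
$\langle S_i,e\rangle_a$ is also well defined for $i\leq r$. Since
$F$ takes a presentation of $M$ to a projective resolution of length
one, we have
\[
\ind M=\theta(FM)=(\langle FM,S_i\rangle_\tau)_i.
\]
Thus the Laurent polynomial defined by Fu and Keller is
\begin{align}
X'_M&=\prod_{i=1}^n x_i^{\langle FM,S_i\rangle_\tau}
\sum_e\chi(\Gr_e(HM))\prod_{i=1}^n x_i^{-\langle e,S_i\rangle_3} \notag\\
&=\sum_e\chi(\Gr_e(HM))\,x^{\ind M-\theta(e)}. \label{eq:char}
\end{align}
The one defined by Palu, for $Y\in\cc$, is
\[
X_Y=\prod_{i=1}^r x_i^{-[\coind Y:T_i]}
\sum_e\chi(\Gr_e(\cc(T,Y)))\prod_{i=1}^r x_i^{\langle S_i,e\rangle_a},
\]
where $\coind Y=[T']-[T'']$ for a triangle
$Y\to\Sigma^2T'\to\Sigma^2T''\to\Sigma Y$ with $T',T''\in\add T$.

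\begin{theorem}[Fu-Keller] \label{thm:main}
Let $\ce$ be a $\Hom$-finite $k$-linear Frobenius category with split
idempotents and $2$-Calabi-Yau stable category, and let $T$ be a
cluster-tilting object of $\ce$.
\begin{itemize}
\item[a)] $X'_{T_i}=x_i$ for $1\leq i\leq n$.
\item[b)] Setting $x_{r+1}=\cdots=x_n=1$ turns $X'_M$ into $X_{\Sigma M}$.
\item[c)] $X'_{L\oplus M}=X'_LX'_M$ for all objects $L$ and $M$.
\item[d)] If $\dim\Ext^1(L,M)=1$ and the conflations $L\to E\to M$ and
$M\to E'\to L$ do not split, then $X'_LX'_M=X'_E+X'_{E'}$.
\end{itemize}
\end{theorem}

\subsection{Lifting pairs of submodules} \label{ss:lift}
In this subsection, $\ce$ may be of either type.

\begin{lemma} \label{lem:exact}
We have $\Ext^1_F(X,Y)^\perp=\Ext^1_F(Y,X)$ for all $X$ and $Y$.
\end{lemma}

\begin{proof}
Since $t:T^0_X\to X$ is a right approximation, $\Ext^1_F(X,Y)$ is the
kernel of $t^*$. So its orthogonal is the image of
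$t_*:\Ext^1(Y,T^0_X)\to\Ext^1(Y,X)$. The classes in this image are
$F$-exact because $HT^0_X=0$. Conversely, a class in $\Ext^1_F(Y,X)$
vanishes on $T^0_Y$. Hence it is the pushout of the presentation of
$Y$ along a morphism $T^1_Y\to X$, and this morphism factors through
$t$.
\end{proof}

Fix objects $L$, $M$ and submodules $U\subset HL$, $V\subset HM$. Let
$\Lambda(V,U)\subset\Ext^1(M,L)$ be the set of classes of those
conflations $L\xrightarrow{i}E\xrightarrow{p}M$ for which some
submodule $W\subset HE$ satisfies
\begin{equation}\label{eq:lift}
(Hi)^{-1}W=U\quad\mbox{and}\quad(Hp)W=V.
\end{equation}
Exchanging the roles of $(L,U)$ and $(M,V)$, we define
$\Lambda(U,V)\subset\Ext^1(L,M)$.

Choose generating families $u\in(HL)^l=\Ext^1(T^{\oplus l},L)$ of $U$
and $v\in(HM)^m=\Ext^1(T^{\oplus m},M)$ of $V$. They are the classes
of conflations
\[
L\xrightarrow{a}L_U\to T^{\oplus l}\quad\mbox{and}\quad
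M\xrightarrow{b}M_V\to T^{\oplus m}.
\]
By (\ref{eq:les}) and $HT=0$, the maps $Ha$ and $Hb$ are surjective
with kernels $U$ and $V$, and $H^2a$ is injective.

\begin{proposition} \label{prop:lift}
For $\eps\in\Ext^1(M,L)$, the following are equivalent:
\begin{itemize}
\item[1)] $\eps\in\Lambda(V,U)$;
\item[2)] $\eps=b^*\xi$ for some $\xi\in\Ext^1(M_V,L)$ such that $a_*\xi$ is $F$-exact;
\item[3)] $a_*\eps=b^*\eta$ for some $F$-exact $\eta\in\Ext^1(M_V,L_U)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $L\xrightarrow{i}E\xrightarrow{p}M$ have class $\eps$.

1) $\Rightarrow$ 2). Let $W$ satisfy (\ref{eq:lift}). Lift the family
$v$ to a family $w\in W^m$, and let
$E\xrightarrow{j}Y\to T^{\oplus m}$ have class $w$. Since $p_*w=v$,
the quotient of $Y$ by $L$ is $M_V$: we have a conflation
$L\xrightarrow{ji}Y\to M_V$ whose class $\xi$ satisfies
$b^*\xi=\eps$. (In type (T), this is the octahedral axiom.) Now
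\[
\im\xi=\ker H(ji)=(Hi)^{-1}(\im w)\subset(Hi)^{-1}W=U=\ker Ha,
\]
so $a_*\xi$ is $F$-exact.

2) $\Rightarrow$ 3). Take $\eta=a_*\xi$.

3) $\Rightarrow$ 1). Let $L_U\to Y\to M_V$ have class $\eta$. As
$a_*\eps=b^*\eta$, there is a morphism of conflations $(a,c,b)$. It
yields a commutative diagram with exact rows
\[
\xymatrix@R=0.7cm{
 & HL\ar[r]^{Hi}\ar@{->>}[d]_{Ha} & HE\ar[r]^{Hp}\ar[d]_{Hc}
 & HM\ar[r]\ar[d]_{Hb} & H^2L\ar@{^{(}->}[d]\\
0\ar[r] & HL_U\ar[r] & HY\ar[r] & HM_V\ar[r] & H^2L_U.}
\]
Put $W=\ker Hc$. Then $(Hi)^{-1}W=U$ and $(Hp)W\subset V$. By the
right hand square, each element of $V$ has the form $(Hp)(z)$. Then
$(Hc)(z)$ lies in $HL_U$, so it equals $(Ha)(y)$ for some $y\in HL$,
and $z-(Hi)(y)$ is a preimage in $W$.
\end{proof}

\begin{corollary} \label{cor:orth}
The set $\Lambda(V,U)$ is a subspace, and $\Lambda(V,U)^\perp=\Lambda(U,V)$.
\end{corollary}

\begin{proof}
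By 2), we have $\Lambda(V,U)=b^*(a_*)^{-1}\Ext^1_F(M_V,L_U)$. By
transposition and Lemma~\ref{lem:exact}, its orthogonal is
$(b_*)^{-1}a^*\Ext^1_F(L_U,M_V)$. This is $\Lambda(U,V)$, by 3) with
the roles of $L$ and $M$ exchanged.
\end{proof}

\subsection{Proof of the theorem} \label{ss:proof}
a) We have $HT_i=0$ and $\ind T_i=[T_i]$.

b) A presentation of $M$ gives a triangle
$\Sigma M\to\Sigma^2T^1_M\to\Sigma^2T^0_M\to\Sigma^2M$. So
$-\coind\Sigma M$ is formed by the first $r$ coordinates of $\ind M$.
Moreover, $\cc(T,\Sigma M)=HM$, and the remaining exponents agree by
Proposition~\ref{prop:res}.

c) and d) Let $L\to E\to M$ be any conflation and $\eps$ its class.
If $U$, $V$, $W$ satisfy (\ref{eq:lift}), then (\ref{eq:les})
restricts to an exact sequence
\[
0\to FL\to FE\to FM\to U\to W\to V\to 0.
\]
Applying $\theta$, we find
\begin{equation}\label{eq:exp}
\ind E-\theta(W)=(\ind L-\theta(U))+(\ind M-\theta(V)).
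\end{equation}
Let $Z_{d,e}$ be the set of pairs $(U,V)$ in
$Y_{d,e}=\Gr_d(HL)\times\Gr_e(HM)$ such that $\eps\in\Lambda(V,U)$.
By (\ref{eq:char}), (\ref{eq:exp}) and Lemma~\ref{lem:affine},
\[
X'_E=\sum_{d,e}\chi(Z_{d,e})\,x^{\ind L-\theta(d)}\,x^{\ind M-\theta(e)}.
\]
The same sum with $Y_{d,e}$ in place of $Z_{d,e}$ is $X'_LX'_M$. For
$\eps=0$, we have $Z_{d,e}=Y_{d,e}$, which proves c).

In d), the classes $\eps$ and $\eps'$ of the two conflations span two
dual lines. By Corollary~\ref{cor:orth}, each pair $(U,V)$ satisfies
exactly one of the conditions $\eps\in\Lambda(V,U)$ and
$\eps'\in\Lambda(U,V)$. Hence $X'_{E'}$ is given by the same sum with
$Y_{d,e}\setminus Z_{d,e}$ in place of $Z_{d,e}$, and d) follows from
the additivity of $\chi$. \qed

\section{Indices of conflations and of rigid objects} \label{s:index}

\subsection{Cluster structures}
From now on, $\ce$ is of either type and has a {\em cluster
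structure} in the sense of \cite{BIRS}. This means that the following
holds for $T$ and for every other cluster-tilting object. The quiver
of $\add T$ has no loops and no $2$-cycles. Each summand $T_j$, non
projective in type (F), can be replaced with a unique other
indecomposable $T_j^*$ to give a cluster-tilting object $\mu_jT$.
There are conflations
\[
T_j^*\to E_j\to T_j\quad\mbox{and}\quad T_j\to E'_j\to T_j^*
\]
whose morphisms are minimal $\add(T/T_j)$-approximations. Finally,
the quiver of $\mu_jT$ is the mutation at $j$ of that of $T$, if we
disregard arrows between projectives in type (F).

Let $b_{ij}$ be the number of arrows $T_i\to T_j$ minus the number of
arrows $T_j\to T_i$, let $B=(b_{ij})$, and let $b_j$ be the $j$-th
column of $B$. Put $[s]_+=\max(s,0)$. As there are no loops, the
image of $FE_j\to FT_j$ is the radical. So $E_j$ records the arrows
ending at $T_j$ and, dually, $E'_j$ those starting there. As there
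are no $2$-cycles, we obtain
\begin{equation}\label{eq:exch}
HT_j^*\cong S_j,\qquad [E_j]=([b_{ij}]_+)_i,\qquad [E'_j]=([-b_{ij}]_+)_i.
\end{equation}
Since $\ind T_j^*=[E'_j]-[T_j]$, it follows that
\begin{equation}\label{eq:bj}
[E_j]=\ind T_j^*+[T_j]+b_j.
\end{equation}

\subsection{Conflations}
The next formula is due to Palu in type (T), \confer sections~2 and~3
of \cite{Palu}. The cluster structure allows a quick induction.

\begin{proposition} \label{prop:index}
For a conflation $L\xrightarrow{i}E\to M$ of class $\eps$, we have
\[
\ind E=\ind L+\ind M+B\,\dimv(\im\eps).
\]
\end{proposition}

\begin{proof}
In type (F), the sequence (\ref{eq:les}) gives
$\ind E=\ind L+\ind M-\theta(\im\eps)$. For $T_j^*\to E_j\to T_j$,
comparison with (\ref{eq:bj}) shows that $\theta(S_j)=-b_j$. So
$\theta(e)=-Be$, as required.

In type (T), we use induction on $\dim(\im\eps)$. If $\im\eps=0$,
then $T^0_M\to M$ lifts to $E$. By the nine lemma, the cocone of the
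resulting morphism $T^0_L\oplus T^0_M\to E$ is an extension of
$T^1_M$ by $T^1_L$. This extension splits, and the formula follows.

Otherwise, choose $u\in\Ext^1(T_j,L)$ such that $\im u$ is a simple
submodule of $\im\eps$, and let $L\xrightarrow{a}L_1\to T_j$ have
class $u$. The map $FT_j\to HL$ kills the radical, so $u$ vanishes on
$E_j$. Thus $u$ is the pushout of $T_j^*\to E_j\to T_j$ along some
$f:T_j^*\to L$, and we get a conflation
$T_j^*\to L\oplus E_j\to L_1$. It is $F$-exact, because $Hf$ is non
zero on the simple module $HT_j^*$. By the first case and
(\ref{eq:bj}),
\[
\ind L_1=\ind L+[T_j]+b_j.
\]
The middle term of $a_*\eps$ is the homotopy pushout of $a$ and $i$.
It is also the middle term of $i_*u=0$, so it is $E\oplus T_j$. As
$\im(a_*\eps)\cong\im\eps/\im u$, the induction hypothesis applied to
$L_1\to E\oplus T_j\to M$ gives the formula.
\end{proof}

In both types, we now put
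\begin{equation}\label{eq:char2}
X'_M=x^{\ind M}\sum_e\chi(\Gr_e(HM))\,x^{Be}.
\end{equation}
In type (F), this is (\ref{eq:char}). In type (T), it is Palu's
$X_{\Sigma M}$, since $\langle S_i,S_j\rangle_a=b_{ij}$.

\begin{corollary} \label{cor:triang}
Parts a), c) and d) of Theorem~\ref{thm:main} hold in type (T) as well.
\end{corollary}

\begin{proof}
Put $\theta(N)=-B\,\dimv N$. Condition (\ref{eq:lift}) implies
$\dimv W=\dimv U+\dimv V-\dimv(\im\eps)$. So
Proposition~\ref{prop:index} gives (\ref{eq:exp}), and the proofs of
section~\ref{ss:proof} apply.
\end{proof}

\subsection{Rigid objects}
The following results, and the orbit argument in the proof, are due
to Dehy-Keller \cite{DK}.

\begin{proposition} \label{prop:rigid}
\begin{itemize}
\item[a)] Rigid objects with the same index are isomorphic.
\item[b)] The indices of the indecomposable summands of a
cluster-tilting object $R$ generate $\Z^n$.
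\item[c)] If a rigid object has index $g$ with respect to $T$ and $g'$
with respect to $\mu_lT$, then
\begin{equation}\label{eq:mut}
g'_l=-g_l,\qquad g'_j=g_j+[b_{jl}]_+g_l-b_{jl}\min(g_l,0)\quad(j\neq l).
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
a) Let $T^1\xrightarrow{f}T^0\xrightarrow{t}M$ be the minimal
presentation of a rigid object, and let $h:T^1\to T^0$. By rigidity,
$th$ factors through $f$. As $t$ is an approximation, we get
$th=t\alpha f$, and therefore
\[
h=\alpha f+f\beta\quad\mbox{for some }\alpha\in\End(T^0),\ \beta\in\End(T^1).
\]
Since $f$ is radical, so is every $h$. Thus $T^0$ and $T^1$ have no
common summand, and the index determines them. The equation also says
that the orbit map of $\opname{Aut}(T^0)\times\opname{Aut}(T^1)$ at
$f$ has surjective differential. So the orbit of $f$ is open in
$\Hom(T^1,T^0)$. There is only one open orbit, and it determines $M$.

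b) By section~\ref{ss:pres}, there is a conflation
$T_i\to R^0\to R^1$ with $R^0,R^1\in\add R$. As $HT_i=0$,
Proposition~\ref{prop:index} gives $[T_i]=\ind R^0-\ind R^1$.

c) Keep the notation of a), and let primes refer to $\mu_lT$. The
multiplicity of $T_l$ in $T^1$ is $m=-\min(g_l,0)$, and either $m=0$
or $H'T^0=0$. In both cases, $\ker H'f=H'T^1\cong(S'_l)^m$. As
$b'_l=-b_l$, Proposition~\ref{prop:index} for $\mu_lT$ gives
\[
g'=\ind'T^0-\ind'T^1+mb_l.
\]
Now substitute $\ind'T_l=[E_l]-[T_l^*]$ and $\ind'T_j=[T_j]$ for $j\neq l$.
\end{proof}

\section{Frobenius and triangulated realizations} \label{s:real}

We keep the assumptions of section~\ref{s:index}. In type (F), let
$r$ be as in section~\ref{s:char}; in type (T), choose any
$1\leq r\leq n$. Let $\tilde{B}$ consist of the first $r$ columns of
$B$, and let $\ca(\tilde{B})$ be the cluster algebra with initial
exchange matrix $\tilde{B}$, initial cluster $x_1,\ldots,x_r$ and
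coefficients $x_{r+1},\ldots,x_n$. These are the two kinds of
{\em $2$-Calabi-Yau realizations} considered in \cite{FK}. Put
\[
\cp=\add(T_{r+1}\oplus\cdots\oplus T_n),\qquad
\cu=\{M\in\ce\mid\Ext^1(\cp,M)=0\}.
\]
A cluster-tilting object is {\em reachable} if it arises from $T$ by
mutations in the directions $1,\ldots,r$; its summands are then
called reachable too. They belong to $\cu$. Let $g(M)\in\Z^r$ consist
of the first $r$ coordinates of $\ind M$.

Suppose that $\tilde{B}$ has rank $r$, a property preserved by
mutation (Lemma~3.2 of \cite{BFZ}). Put $\hat{y}_j=x^{b_j}$ for
$j\leq r$. If $\Phi$ is a polynomial with constant term $1$, then by
the definition in section~7 of \cite{FZ}, the
{\em $\mathbf{g}$-vector} of $x^g\,\Phi(\hat{y}_1,\ldots,\hat{y}_r)$
is $(g_1,\ldots,g_r)$.

\begin{theorem}[Fu-Keller] \label{thm:real}
Under these assumptions, the following hold.
\begin{itemize}
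\item[a)] The map $M\mapsto X'_M$ is a bijection between the
isomorphism classes of reachable indecomposables outside $\cp$ and
the cluster variables of $\ca(\tilde{B})$. It matches the reachable
cluster-tilting objects with the clusters.
\item[b)] The map $M\mapsto g(M)$ is a bijection between the same
classes and the $\mathbf{g}$-vectors of the cluster variables.
\item[c)] The cluster monomials are linearly independent over
$\Z[x_{r+1},\ldots,x_n]$ (Conjecture~7.2 of \cite{FZ}).
\item[d)] With respect to any seed, distinct cluster monomials have
distinct $\mathbf{g}$-vectors, and the $\mathbf{g}$-vectors of each
cluster form a basis of $\Z^r$ (Conjecture~7.10).
\item[e)] When the reference seed is mutated at $l$, the
$\mathbf{g}$-vector of a cluster variable changes by the rule
(\ref{eq:mut}) (Conjecture~7.12).
\end{itemize}
\end{theorem}

\begin{proof}
Apply a sequence of mutations to $T$ and to the initial seed. By
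(\ref{eq:exch}), Theorem~\ref{thm:main} and
Corollary~\ref{cor:triang}, at each step the values of $X'$ satisfy
the exchange relation. By induction, $X'$ takes the $i$-th summand of
the mutated object to the $i$-th variable of the mutated seed. So the
cluster monomials are the $X'_M$, where $M$ lies in $\add R$ for a
reachable cluster-tilting object $R$ and has no summand in $\cp$. For
$M\in\cu$, the composition factors of $HM$ are among
$S_1,\ldots,S_r$, and (\ref{eq:char2}) reads
\begin{equation}\label{eq:pointed}
X'_M=x^{\ind M}\,\Phi_M(\hat{y}_1,\ldots,\hat{y}_r)\quad\mbox{with }\Phi_M(0)=1.
\end{equation}
Hence the $\mathbf{g}$-vector of $X'_M$ is $g(M)$.

Let $M,N\in\cu$ be rigid without summands in $\cp$, and suppose that
$g(M)=g(N)$. Then $M\oplus P$ and $N\oplus Q$ have the same index for
suitable $P,Q\in\cp$. These objects are rigid, so they are isomorphic
by Proposition~\ref{prop:rigid}~a), and $M\cong N$. This proves a),
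b) and the first claim of d) for the initial seed. By
Proposition~\ref{prop:rigid}~b), the $r$ vectors attached to a
cluster generate $\Z^r$, so they form a basis. Changing the reference
seed amounts to replacing $T$ with a reachable cluster-tilting
object, and each cluster variable stays attached to the same object.
This completes d), and e) follows from
Proposition~\ref{prop:rigid}~c).

For c), note that the products of a cluster monomial with a monomial
in $x_{r+1},\ldots,x_n$ are the values of $X'$ on pairwise non
isomorphic rigid objects $M$ of $\cu$, whose indices are therefore
distinct. As $\tilde{B}$ has rank $r$, we can give the $x_i$ rational
degrees such that each $\hat{y}_j$ has degree $1$. By
(\ref{eq:pointed}), the part of lowest degree of a non trivial linear
relation would be a non trivial relation between the distinct
monomials $x^{\ind M}$, which is impossible.
\end{proof}

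\end{document}
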